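\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal readout of correlations in optical lattices using superlattice potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a spin-independent superlattice followed by site-resolved imaging can measure the correlations of lattice fermions with optimal scaling of both the number of shots and the readout time. For a cloud of side $L$ in $d$ dimensions, one fixed sequence of $O(LR)$ global pulses gives all spin-conserving $k$-body correlations of range $R$, for every $k$. An error $\epsilon$ requires $O(R^{dk}/\epsilon^2)$ shots, which no measurement on single copies of the gas can improve. With $S$ different sequences, the length drops to $O(L+LRS^{-1/dk})$ at the same cost in shots, and for $R=L$ we prove this length optimal for every $S$. Spatial averages are obtained in a single shot. Finally, we give a short sequence that converts long-range $d$-wave correlations exactly into a fringe in the total double occupancy.
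\end{abstract}
\maketitle

Experiments with fermionic atoms in optical lattices now resolve magnetic correlations across entire samples~\cite{AF}. Pairing and other off-diagonal correlations are harder to reach, since an image records only occupations and each image costs a new preparation of the gas. Pedersen \textit{et al.}~\cite{Pedersen} proposed to drag one spin component with a moving superlattice and count doubly occupied sites. This gives $\langle\hat s^z_a\hat s^z_b\rangle$ at one distance per setting, and they suggested that the approach extends to any correlation. Superlattices have since been used to shuttle entangled atoms~\cite{Zhu} and to measure local currents~\cite{Impertro}. Proposals for $d$-wave correlations rely on a mapping to attractive interactions~\cite{Mark} or on matter-wave optics with auxiliary spin states~\cite{Weitenberg}. All correlations of a given order can be measured at once by random mode rotations~\cite{Zhao}, with an optimal number of shots~\cite{Koizumi}, but general lattice implementations of such rotations use local addressing or interactions~\cite{Roth}. For uniform noninteracting evolution of a chain of $L$ sites, Denzler \textit{et al.}~\cite{Denzler} obtained the two-point functions from $O(L^2\log L/\epsilon^2)$ shots. They constructed four-point estimators numerically and left higher dimensions open. It is also known that a fixed evolution into empty modes can determine a state~\cite{Static,Banchi}.

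In this Letter, we prove that a period-two superlattice attains the optimal number of shots for correlations of any order in any dimension, without randomness, local addressing, interactions or spin-dependent potentials. We also determine the trade-off between the duration of the readout and the number of settings. The method splits the cloud into many faint copies, each of which interferes with a displaced version of itself. Its main ingredient is a choice of signs that lets a single sequence produce all these copies with constant total efficiency. As applications, we treat single-shot measurements of spin correlations and the detection of $d$-wave pairing.

We consider two-component fermions in an arbitrary state on a cube of $N=L^d$ sites, with $L$ even and unit lattice spacing. The lattice continues beyond the cloud and is empty there. Along each axis we use the potential of Ref.~\cite{Pedersen}, $A(t)\sin^2(\pi x)+B(t)\sin^2(\pi x/2-\pi\delta/2)$. Near half-integer $\delta$ it forms double wells, and a unit change of $\delta$ switches the pairing of the sites. By tunneling and tilting, the same arbitrary $2\times2$ unitary can be applied in all double wells, up to an irrelevant phase. We call this a \emph{step}. The atoms are assumed to stay in the lowest band, with interactions tuned to zero and no tunneling between double wells. A \emph{sequence} consists of at most $T$ steps along each axis in turn, followed by a site- and spin-resolved image.

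The correlations of order $k$ are the expectation values of
\begin{equation}
\hat O=\hat c^\dagger_{a_1\sigma_1}\cdots\hat c^\dagger_{a_k\sigma_k}\hat c_{b_k\sigma_k}\cdots\hat c_{b_1\sigma_1}.
\label{O}
\end{equation}
These span all observables that conserve the number of atoms of each spin. We say that $\hat O$ has range $R\le L$ if every coordinate of every $a_r-b_r$ is smaller than $R$ in magnitude. The distances between different pairs $(a_r,b_r)$ are unrestricted, and $R=L$ includes every $\hat O$. The task is to estimate each correlation of range $R$ and order at most $k$ with root-mean-square error $\epsilon\le1$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$ and $d$. We will show the following.

(i) One sequence with $T\le256LR$, the same for all $k$ and all states, gives unbiased estimators with variance at most $k!\,[1+(256R)^d]^k$. The number of shots is therefore
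\begin{equation}
M=O(R^{dk}/\epsilon^2).
\label{M}
\end{equation}

(ii) For any $S\ge1$, at most $S$ sequences with
\begin{equation}
T=O\big(L+LR\,S^{-1/dk}\big)
\label{T}
\end{equation}
perform the task with a total number of shots given by Eq.~(\ref{M}).

(iii) For large $R$ and small $\epsilon$, Eq.~(\ref{M}) is optimal among all measurements on one copy of the gas at a time. Equation~(\ref{T}) is optimal for $R=L$ and every $S$, and also for $S=1$ and all large $R$.

We begin with one atom moving along one axis, with the cloud on the sites $0,\dots,L-1$. Step $t=0,1,\dots$ acts on the double wells $(2x-t,2x-t+1)$, which we label by $x$. We collect the amplitudes on their left and right sites in two generating functions $f_0(z)$ and $f_1(z)$, where the coefficient of $z^x$ belongs to double well $x$. Switching the pairing turns the left site of well $x$ into its right site, and the right site into the left site of well $x+1$. Thus $(f_0,f_1)\to(zf_1,f_0)$. Absorbing the interchange of components into the following step, we find that $n+1$ steps produce
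\begin{equation}
U(z)=V_nZV_{n-1}\cdots ZV_0,\qquad Z=\mathrm{diag}(1,z),
\label{U}
\end{equation}
with arbitrary unitaries $V_t$. For $t\ge1$, $V_t=1$ is a complete exchange of the two sites, so powers of $Z$ describe the superlattice conveyor. We write $\mathsf B=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ for a balanced beam splitter.

Any polynomial $P(z)$ of degree at most $n$ with $|P|\le1$ on the unit circle can be realized as the upper left entry of $U(z)$. This fact is known from filter design and quantum signal processing~\cite{QSP}, and we recall its proof. By the Fej\'er--Riesz theorem, $1-|P|^2=|Q|^2$ on the circle for a polynomial $Q$ of degree at most $n$. The column $F=(P,Q)^{\rm T}=\sum_tF_tz^t$ has unit length on the circle, which for $n\ge1$ implies $F_0^\dagger F_n=0$. Choose $V_n$ such that $V_n^\dagger F_0$ has only an upper component and $V_n^\dagger F_n$ only a lower one. Then $Z^{-1}V_n^\dagger F$ is a polynomial column of unit length and degree at most $n-1$. Iterating leaves a constant vector, which we take as the first column of $V_0$.

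The other entries of $U(z)$ are not under our control, so we first fold the cloud onto one component. Let $\ell=L/2$, and assign to site $a$ the coordinate
\begin{equation}
\xi(a)=\lfloor a/2\rfloor+\ell\,(a\bmod 2),
\end{equation}
which is a permutation of $0,\dots,L-1$. If $\psi_a$ are the initial amplitudes, then after $\mathsf BZ^\ell$ the upper component is $2^{-1/2}\sum_a\psi_az^{\xi(a)}$. The lower component will be carried out of the way by the conveyor.

We now choose $P$. Take integers $e_0,\dots,e_p$ and set $H=2^p$. For $j=0,\dots,4H-1$, with binary digits $j_0,\dots,j_{p+1}$, define an offset and a sign by
\begin{equation}
e(j)=e_0+\sum_{l=1}^pj_{l+1}e_l,\qquad
s_j=(-1)^{\sum_{l=0}^{p}j_lj_{l+1}}.
\label{offsets}
\end{equation}
Each offset occurs for four consecutive values of $j$. Let $W=\max_j|e(j)|$ and $\Lambda=L+2W$, and put
\begin{equation}
P(z)=\frac{z^W}{\sqrt{32H}}\sum_{j=0}^{4H-1}s_j\,z^{j\Lambda}\big(1+i^jz^{e(j)}\big).
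\label{P}
\end{equation}
Term $j$ places a copy of the cloud at $j\Lambda+W$ and superposes it with a second copy, displaced by $e(j)$ and shifted in phase by $j\pi/2$.

Without the signs $s_j$, the amplitude of each copy would have to be of order $1/H$, and nearly all atoms would be wasted. The signs are those of Golay, Shapiro and Rudin~\cite{Golay}, and they permit the amplitude $H^{-1/2}$. For numbers $u_l$ of unit modulus, define $G^\pm_0=1$ and $G^\pm_{l+1}=G^+_l\pm u_lG^-_l$. The quantity $|G^+_l|^2+|G^-_l|^2$ doubles at each iteration, so
\begin{equation}
|G^+_{p+2}|=\Big|\sum_js_j\prod_{l=0}^{p+1}u_l^{j_l}\Big|\le\sqrt{8H}.
\end{equation}
Both sums in Eq.~(\ref{P}) have this form when $|z|=1$. The first has $u_l=z^{2^l\Lambda}$. The second, apart from an overall factor $z^{e_0}$, has $u_l=(iz^\Lambda)^{2^l}$ for $l=0,1$ and $u_l=z^{2^l\Lambda+e_{l-1}}$ for $l\ge2$. Hence $|P|\le1$. The degree of $P$ is at most $4H\Lambda-L$, and we let $U_P$ be the corresponding product (\ref{U}). The complete sequence is
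\begin{equation}
U_P\,Z^{4H\Lambda}\,\mathsf B\,Z^\ell,\qquad T\le8H\Lambda.
\label{seq}
\end{equation}
The lower component of the folded cloud contributes only powers $z^y$ with $y\ge4H\Lambda$. Below this value, term $j$ of Eq.~(\ref{P}) alone occupies the block $j\Lambda\le y<(j+1)\Lambda$.

Suppose that $\xi(a)-\xi(b)$ is one of the offsets, and fix four consecutive values of $j$ as above that have this offset. We use the left sites of the four wells $y=j\Lambda+W+\xi(a)$ as detectors for the pair $(a,b)$. Since $y$ determines $j$, $a$ and $b$, no detector belongs to two pairs. For either spin, the final annihilation operator at $y$ is
\begin{equation}
\hat h_y=\frac{s_j}{8\sqrt H}\big(\hat c_a+i^j\hat c_b\big)
\label{h}
\end{equation}
plus operators of initially empty sites, which drop out of normally ordered expectation values. As in phase-shifting interferometry, the weights $g_{ab}(y)=16H\,i^{-j}$ isolate the interference term:
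\begin{align}
\sum_yg_{ab}(y)\,\hat h_y^\dagger\hat h_y&=\hat c_a^\dagger\hat c_b,\label{id1}\\
\sum_y|g_{ab}(y)|^2\,\hat h_y^\dagger\hat h_y&=16H\,(\hat n_a+\hat n_b).\label{id2}
\end{align}
Both identities also hold for $a=b$. In $d$ dimensions the single-particle evolution is a tensor product over the axes. Taking the $4^d$ products of detectors and multiplying their weights therefore preserves Eq.~(\ref{id1}). The one-particle matrix in Eq.~(\ref{id2}) becomes a tensor product, and its trace is
\begin{equation}
\sum_y|g_{ab}(y)|^2\,\|\hat h_y\|^2=(32H)^d.
\label{id3}
\end{equation}
Here we used that the norm of a fermionic annihilation operator equals the norm of its orbital.

From an image with occupations $n_{y\sigma}$ we compute
\begin{equation}
X={\sum_{y_1,\dots,y_k}}'\ \prod_{r=1}^kg_{a_rb_r}(y_r)\,n_{y_r\sigma_r},
\label{X}
\end{equation}
where the prime requires the modes $(y_r,\sigma_r)$ to be distinct. A product of occupations of distinct modes equals its normally ordered form, and that form vanishes if two modes coincide. We may thus order the product normally and drop the prime. Equation~(\ref{id1}) then gives $\mathbb E X=\langle\hat O\rangle$ for every state.

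To bound the noise, let $X'$ be a second estimator of order $k$, with weights $g'$. We sort the terms of $X'^*X$ according to which modes of $X$ coincide with which modes of $X'$. There are $\binom ks^2s!$ patterns with $s$ coincidences. After using $n^2=n$, each pattern is again a normally ordered product. Its unshared modes sum to factors $\hat c^\dagger\hat c$ by Eq.~(\ref{id1}), and each shared mode gives a factor
\begin{equation}
\hat m=\sum_yg'(y)^*g(y)\,\hat h_y^\dagger\hat h_y.
\label{m}
\end{equation}
By Eq.~(\ref{id3}) and the Cauchy--Schwarz inequality, the expectation value of the pattern is at most $(32H)^{ds}$ in magnitude. Since $\binom kss!\le k!$, we obtain
\begin{equation}
|\mathbb E\,X'^*X|\le\mathcal V\equiv k!\,\big[1+(32H)^d\big]^k.
\label{V}
\end{equation}
In particular, the variance of $X$ is at most $\mathcal V$.

It remains to select the offsets. For $|a-b|<R$, the difference $\xi(a)-\xi(b)$ is an integer in $[-R/2,R/2]$ plus $0$ or $\pm\ell$. Let $K$ be the power of two with $R<K\le2R$. We take $e_0=-K/2$ and let the remaining $e_l$ be $1,2,4,\dots,K/2$, $\ell$ and $-\ell$. This covers all the required differences with $H=4K\le8R$ and $\Lambda\le4L$. Equations~(\ref{seq}) and (\ref{V}) now prove (i).

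For (ii), let $K\ge1$ instead be the smallest power of two with $K\ge2RS^{-1/dk}$. Cover the integers in $[-R/2,R/2]$ by at most $\max(1,2R/K)$ windows of $K$ consecutive integers. For each $k$-tuple of windows, with left ends $o_1,\dots,o_k$, take $e_0=o_1$ and let the remaining $e_l$ be
\begin{equation}
1,2,4,\dots,K/2,\quad o_2-o_1,\dots,o_k-o_1,\quad \ell,-\ell,
\end{equation}
omitting the first group if $K=1$. The offsets include all $k$ windows and their shifts by $\pm\ell$. We have $H=2^{k+1}K$ and $\Lambda=O(L)$, so $T=O(KL)$, which is Eq.~(\ref{T}). Choosing the tuple independently for each axis gives at most $\max(1,2R/K)^{dk}\le S$ sequences, and every correlation is served by one of them. By Eq.~(\ref{V}) each sequence needs $O(K^{dk}/\epsilon^2)$ shots, so the total obeys Eq.~(\ref{M}).

For a dilute gas with at most $\eta$ atoms, a fixed sequence can also match the $O(\eta^k)$ variance of Haar-random rotations~\cite{Koizumi}. Let $G$ be the power of two with $L\le G<2L$, and first apply $\mathsf BZ^{G/4}\cdots\mathsf BZ^2\mathsf BZ\mathsf B$. Each site is connected to $G$ final sites by one path each, with amplitudes $\pm G^{-1/2}$. The enlarged cloud has side at most $2G$. We measure it with Eq.~(\ref{seq}), replacing $L$ by $2G$ and using all $H=4G$ offsets from $-2G$ to $2G-1$, so that $T=O(L^2)$. The original $\hat c_a^\dagger\hat c_b$ is a sum over $G^2$ pairs of final sites with coefficients $\pm1/G$, and we combine the weights accordingly. Different pairs have different detectors, so the one-particle matrix in Eq.~(\ref{id2}) now has norm at most $32H/G=128$ per axis. By the Cauchy--Schwarz inequality, the matrix of $\hat m$ has norm at most $128^d$. A normally ordered product of $s$ such operators is a sum over at most $\eta^s$ ordered tuples of atoms. The argument for Eq.~(\ref{V}) therefore gives a variance of at most $k!\,(1+128^d\eta)^k$ at all ranges.

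We now turn to (iii). The bound on shots is essentially that of Ref.~\cite{Koizumi}, whose argument we adapt to our error criterion. We use Visconti's theorem~\cite{Visconti} that the $k$-body density matrix of a pure $n$-fermion state has squared Hilbert--Schmidt norm at most $C_kn^k$, where $C_k$ depends only on $k$. By convexity, this holds for any state with at most $n$ fermions. Take the $n=R^d\ge2k$ spin-up modes of a cube of side $R$, and select $2k$ disjoint groups of $\lfloor n/2k\rfloor$ modes. Let $\hat O_\alpha$ run over the operators (\ref{O}) whose $2k$ factors are taken from the respective groups. For $\theta=6\cdot4^k\epsilon\le1/2$, the states
\begin{equation}
\hat\rho_0=2^{-n},\qquad
\hat\rho_\alpha=2^{-n}\big[1+\theta(\hat O_\alpha+\hat O_\alpha^\dagger)\big]
\end{equation}
have $\langle\hat O_\alpha\rangle=0$ and $6\epsilon$, respectively. By Chebyshev's inequality, an estimator with error $\epsilon$ distinguishes them with error probability at most $1/9$. By Pinsker's inequality, the relative entropy of the measurement record of $\hat\rho_0$ with respect to that of $\hat\rho_\alpha$ is then at least $2(7/9)^2>1$.

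In a single shot, an outcome with positive operator $\hat E$ has likelihood ratio $1+\theta v_\alpha$, where $v_\alpha=2\,{\rm Re\,Tr}(\hat E\hat O_\alpha)/{\rm Tr}\hat E$. Here $|v_\alpha|\le1$, and $v_\alpha$ has zero mean under $\hat\rho_0$. Since $-\ln(1+x)\le-x+x^2$ for $|x|\le1/2$, the shot adds at most $\theta^2\mathbb E_0v_\alpha^2$ to the relative entropy. Visconti's theorem, applied to the state $\hat E/{\rm Tr}\hat E$, gives $\sum_\alpha v_\alpha^2\le4C_kn^k$. This holds whatever the earlier outcomes were, so it covers adaptive measurements. Summing over shots and over $\alpha$ yields
\begin{equation}
M\ge\frac{\lfloor n/2k\rfloor^{2k}}{4\theta^2C_kn^k}=\Omega(R^{dk}/\epsilon^2).
\end{equation}
Using $n=\eta\le N$ sites instead shows that the dilute result is optimal too.

For the duration we count parameters, as in Ref.~\cite{Banchi}. Consider states of exactly $k$ spin-up atoms, for which the correlations of order $k$ are elements of the density matrix. Every site has at least $R^d$ sites of the cloud within range, so at least $\binom Nk\binom{R^d}k$ distinct elements must be determined. A step moves an atom by at most one site, so the image is confined to $(L+2T)^d$ sites. The outcome probabilities are linear in the density matrix, and they must be at least as numerous as the unknowns:
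\begin{equation}
S\binom{(L+2T)^d}{k}\ge\binom Nk\binom{R^d}k.
\end{equation}
For $R^d\ge k$, the estimates $(n/k)^k\le\binom nk\le n^k$ give
\begin{equation}
L+2T\ge k^{-2/d}\,LR\,S^{-1/dk}.
\end{equation}
In addition, $2T\ge R-1$. Otherwise the two parts of a one-atom state $(|a\rangle\pm|b\rangle)/\sqrt2$ at distance $R-1$ never overlap, and no image reveals the sign. These two bounds complete (iii). They remain valid for site-dependent and interacting steps, provided the steps conserve the number of atoms of each spin and no auxiliary atoms are supplied.

As an application, we consider the measurement of a spatial average in a single shot. Let $\bar O$ be the average of $N'$ distinct translates $\hat O_t$ inside the cloud, and let $\bar X$ be the average of their estimators $X_t$, all computed from one image taken with the sequence of (i). Unless $a_r+t=a_{r'}+t'$ for some $r,r'$, two translates share no detector and $\hat O_{t'}^\dagger\hat O_t$ equals its normally ordered form. In that case $\mathbb E\,X_{t'}^*X_t=\langle\hat O_{t'}^\dagger\hat O_t\rangle$. For each $t$ there are at most $k^2$ exceptional $t'$, and for these the two sides differ by at most $\mathcal V+1$. Hence, for every state,
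\begin{equation}
\mathbb E\,|\bar X-\langle\bar O\rangle|^2\le\langle\bar O^\dagger\bar O\rangle-|\langle\bar O\rangle|^2+\frac{k^2(\mathcal V+1)}{N'}.
\end{equation}
The first two terms are the intrinsic fluctuation of $\bar O$, which is $O(1/N')$ when the connected correlations of the $\hat O_t$ are summable. At fixed range, the readout adds only $O(1/N')$. Since $\hat s^+_a\hat s^-_b=-\hat c^\dagger_{a\uparrow}\hat c^\dagger_{b\downarrow}\hat c_{a\downarrow}\hat c_{b\uparrow}$ for $a\ne b$, one image gives the full $\hat{\bf s}_a\cdot\hat{\bf s}_b$ at all distances below $R$. Unlike $\hat s^z_a\hat s^z_b$, this quantity does not depend on the direction that the N\'eel order takes in that shot.

Imperfect pulses can be bounded directly. Suppose that each step differs from the ideal single-particle unitary by at most $\zeta$ in operator norm, not necessarily uniformly in space. Each $\hat h_y$ has ideal norm at most $(16H)^{-d/2}$ and changes by at most $dT\zeta$. Equation~(\ref{X}) has at most $4^{dk}$ terms, so its bias is at most $4^{dk}[(1+\kappa)^{2k}-1]$, with $\kappa=(16H)^{d/2}dT\zeta$. Polynomial accuracy of the pulses thus suffices. We stress, however, that our constants are large and that the lattice must extend up to $T$ sites beyond the cloud, whereas Ref.~\cite{Denzler} uses few auxiliary sites. Results (i)--(iii) establish the optimal scaling, and they are not tailored to present experiments.

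For $d$-wave pairing on a square lattice, a much shorter sequence suffices, and it needs no microscope. It is a form of two-particle interferometry~\cite{Kitagawa}. Along the two axes we apply
\begin{equation}
\mathsf B\,{\rm diag}(1,e^{i\varphi})\,Z^{m_{x,y}}\,\mathsf B\,{\rm diag}(1,\pm s),
\end{equation}
with $s=\pm1$, the upper sign for $x$ and the lower sign for $y$. We then count the total number $\hat N_d$ of doubly occupied sites. The initial double wells form plaquettes $p$, whose corners we number $1,\dots,4$ cyclically, with the bond $12$ along $x$. With $\hat b_{ij}=\hat c_{i\downarrow}\hat c_{j\uparrow}+\hat c_{j\downarrow}\hat c_{i\uparrow}$, define the $d$-wave and $s$-wave pair operators
\begin{align}
\hat D_p&=\hat b_{12}-\hat b_{23}+\hat b_{34}-\hat b_{41},\\
\hat A_p&=\sum_{i=1}^4\hat c_{i\downarrow}\hat c_{i\uparrow}-\hat b_{13}-\hat b_{24}.
\end{align}
Multiplying out the two sequences, the four final modes with label $p$ are
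\begin{equation}
\hat h=\tfrac12\big[\hat f^{\,s}_p+e^{i\varphi}(\cdots)\pm e^{2i\varphi}\hat f^{-s}_{p-m}\big].
\end{equation}
Here $\hat f^{\,s}_p=(\hat c_1+s\hat c_2-\hat c_3-s\hat c_4)/2$, $m=(m_x,m_y)$, and the dots are independent of $\varphi$. Expanding the product gives $\hat f^{\,s}_{p\downarrow}\hat f^{\,s}_{p\uparrow}=(\hat A_p+s\hat D_p)/4$. The operator $\hat N_d=\sum(\hat h_\downarrow\hat h_\uparrow)^\dagger\hat h_\downarrow\hat h_\uparrow$ is thus a trigonometric polynomial of degree four in $\varphi$, and the coefficient of $e^{4i\varphi}$ is
\begin{equation}
\frac1{64}\sum_p(\hat A_p+s\hat D_p)^\dagger(\hat A_{p-m}-s\hat D_{p-m}).
\end{equation}
Averaging over $s$ removes the mixed terms, and eight equally spaced phases isolate the fourth harmonic:
\begin{multline}
\frac1{16}\sum_{s=\pm1}\sum_{j=0}^7(-1)^j\langle\hat N_d\rangle_{s,\,\varphi=j\pi/4}\\
=\frac1{32}\,{\rm Re}\sum_p\big\langle\hat A_p^\dagger\hat A_{p-m}-\hat D_p^\dagger\hat D_{p-m}\big\rangle.
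\label{dwave}
\end{multline}
This identity is exact for any state and at any separation, and it takes $m_x+m_y+2$ steps. In a uniform singlet $d_{x^2-y^2}$ condensate with bond amplitude $|\langle\hat c_{i\downarrow}\hat c_{j\uparrow}\rangle|=|\Delta|$, the amplitude of $\hat A_p$ vanishes by symmetry and that of $\hat D_p$ is $8|\Delta|$. At separations large compared with the correlation length and small compared with $L$, Eq.~(\ref{dwave}) then approaches $-N|\Delta|^2/2$. A uniform $s$-wave condensate gives a nonnegative value instead, so the sign of the fringe distinguishes the two. In contrast to Ref.~\cite{Pedersen}, no molecules are formed and no expansion in a weak pulse is involved.

In summary, global superlattice pulses and imaging measure all spin-conserving correlations of a given order and range with the same scaling of the number of shots as the best single-copy measurement. A single fixed sequence achieves this in $O(LR)$ steps. For the complete set of correlations of order $k$, the shortest readout with $S$ settings takes $\Theta(L+L^2S^{-1/dk})$ steps. The same pulses give spatial averages in one shot and turn $d$-wave order into a signal in the mean double occupancy.

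\end{document}
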